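\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\iv}{^{-1}}

\title{A Short Route to the Structure of Extra Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Kinyon and Kunen on extra loops:
the Sylow and Hall theorems, the results on the center, the two examples
showing that those results are sharp, and the enumeration of the loops of
order $16p$. Both examples come from one formula, the factor set
$(1+x)(1+y)$ in the group algebra of a boolean group. The enumeration
becomes a hand count of subsets of the Fano plane, and needs no
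classification of small Moufang loops.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
A loop is \emph{extra} iff it satisfies
\begin{equation}\tag{E}
(x\cdot yz)y = xy\cdot zy .
\end{equation}
\end{definition}

These loops are due to Fenyves \cite{FENA,FENB}, who showed that they
satisfy the Moufang law $(xy\cdot z)y=x(y\cdot zy)$. By Goodaire and
Robinson \cite{GRB}, they are the same as the conjugacy closed Moufang
loops. Write $N=N(Q)$ for the nucleus of a loop $Q$ and $Z(Q)$ for its
center. For a set $\pi$ of primes, a \emph{$\pi$-subloop} is a subloop
whose order has all its prime factors in $\pi$. It is a \emph{Hall
$\pi$-subloop} if its order is the $\pi$-part of $|Q|$, and then a
\emph{Sylow $p$-subloop} if $\pi=\{p\}$. The main results of Kinyon and
Kunen \cite{KK} can be gathered as follows.

\begin{theorem}\label{main}
In \textup{(1)--(3)}, let $Q$ be a finite extra loop.
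\begin{enumerate}
\item Suppose that $\pi=\{p\}$ or that $Q$ is solvable. Then every
$\pi$-subloop lies in a Hall $\pi$-subloop, and any two Hall
$\pi$-subloops are conjugate under $N$, hence isomorphic. The number of
Sylow $p$-subloops is $1$ modulo $p$ and divides the $p'$-part of $|N|$.
\item If $Q$ is nonassociative, then $Z(Q)\ne1$.
\item If $Q/Z(Q)$ is nonassociative, then $512$ divides $|Q|$.
\item There is an infinite nonassociative extra loop with trivial center,
and there is an extra loop $Q$ of order $512$ with $Q/Z(Q)$ nonassociative.
\item For every odd prime $p$, the nonassociative extra loops of order
$16p$ form exactly $16$ isomorphism classes.
\end{enumerate}
\end{theorem}

Later work on Sylow and Hall subloops \cite{GZ,GAG} treats Moufang loops
in general, by much heavier methods. We know of no other proof of the whole
theorem, so we compare ours with that of \cite{KK}.

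The longest argument there is the one for (4). An associator is prescribed
on a basis and extended one variable at a time. A factor set is then defined
by recursion, and further inductions show that it is well defined and has the
right associator (\cite{KK}, 7.4--7.6). We replace all of this by a closed
formula, verified in three lines. For (5), the argument of \cite{KK} shows
that the answer does not depend on $p$, and takes the value for $p=3$ from
the classification of the Moufang loops of order $48$ \cite{CH,GMR}. We
find the number directly. For (1)--(3) we keep the ideas of \cite{KK}, but
shorten the arguments and dispense with the theory of conjugacy closed loops.

Besides the Moufang law, we quote two textbook facts about Moufang loops
(\cite{Br}, Chapter VII): any two elements generate a group
(\emph{diassociativity}), and the left, middle and right nuclei coincide.
From group theory we quote the theorems of Sylow and Hall \cite{Asch}, that
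is, statement (1) for groups.

The properties of associators that we need are proved in \S\ref{basics}.
Part (1) is proved in \S\ref{sylow}, parts (2) and (3) in \S\ref{center},
part (4) in \S\ref{ext}, and part (5) in \S\ref{semi}.

\section{Basic Facts}\label{basics}

The facts in this section are known \cite{FENB,KKP,KK,KK2}. We prove them
in order to show how little lies behind Theorem \ref{main}. In any loop,
define the \emph{associator} $\alpha$ by
\[
xy\cdot z=\alpha(x,y,z)\,(x\cdot yz).
\]

\begin{lemma}\label{test}
A loop whose associators lie in its nucleus is extra iff
$\alpha(x,y,z)=\alpha(xy,z,y)$ for all $x,y,z$.
\end{lemma}

\begin{proof}
The element $(xy\cdot z)y$ equals both $\alpha(x,y,z)\,((x\cdot yz)y)$ and
$\alpha(xy,z,y)\,(xy\cdot zy)$.
\end{proof}

For the rest of this section, $Q$ is extra. Putting $u=yz$ in (E) gives
\begin{equation}\label{auto}
(xu)y=xy\cdot(y\iv uy).
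\end{equation}
Note that a subgroup of $N$ which is invariant under all the maps
$n\mapsto y\iv ny$ is a normal subloop, since its elements associate with
everything. A group is \emph{boolean} iff all its squares are trivial.

\begin{lemma}\label{boolean}
$N$ is normal in $Q$, and $B=Q/N$ is a boolean group.
\end{lemma}

\begin{proof}
The element $(xy\cdot yz)y$ equals $xy^2\cdot zy$ by (E), and equals
$x(y^2\cdot zy)$ by the Moufang law. Thus every square is in $N$. For
$n\in N$ we get $y\iv ny=y^{-2}(yn)^2n\iv\in N$, so $N$ is normal. The
quotient is diassociative with trivial squares, hence commutative. In it,
\eqref{auto} reads $(ux)y=u(xy)$.
\end{proof}

So associators lie in $N$. Since nuclear elements associate with
everything, $Q$ acts on the group $N$ by $n\mapsto xnx\iv$. Hence $Z(N)$ is
a $B$-module. We write this module additively, with $B$ acting on the left.

\begin{lemma}\label{assoc}
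The associator induces a map $\alpha:B^3\to Z(N)$, and:
\begin{enumerate}
\item $\alpha(wx,y,z)=\alpha(w,y,z)+w\,\alpha(x,y,z)$.
\item $\alpha$ is symmetric, and is $0$ when two arguments agree.
\item $\beta(w,x,y,z):=(w-1)\,\alpha(x,y,z)$ is symmetric in all four
arguments, and is $0$ when two of them agree.
\item The values of $\alpha$ generate a boolean group $A$ which is normal
in $Q$, and $Q/A$ is a group.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\in N$, the definition of $\alpha$ gives
\begin{align*}
\alpha(x,y,zn)&=\alpha(x,y,z), & \alpha(x,yn,z)&=\alpha(x,y,nz),\\
\alpha(xn,y,z)&=\alpha(x,ny,z), & \alpha(nx,y,z)&=n\,\alpha(x,y,z)\,n\iv.
\end{align*}
As $N$ is normal, the first three equations show in turn that only the
cosets of $z$, $y$ and $x$ matter. The fourth then puts $\alpha(x,y,z)$ in
$Z(N)$.

For (1) we use the autotopism argument of \cite{GRA}. Consider the
permutations $f$ of $Q$ for which there is a permutation $g$ with
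$f(xu)=f(x)g(u)$ for all $x,u$. They form a group, which by \eqref{auto}
contains the right translations. It therefore contains
\[
f(x)=(xy\cdot z)(yz)\iv=\alpha(x,y,z)\,x .
\]
Here $f(1)=1$, so $g=f$. The equation $f(wx)=f(w)f(x)$ is (1).

By diassociativity, $\alpha$ is $0$ when two arguments agree. Lemma
\ref{test} and (1) now give $\alpha(x,y,z)=\alpha(xy,z,y)=\alpha(x,z,y)$.
Taking inverses in (E) gives $yz\cdot yx=y(zy\cdot x)$. Comparing with
$(yz\cdot y)x=(y\cdot zy)x$, we get $\alpha(yz,y,x)=\alpha(y,zy,x)$. Since
$yz=zy$ in $B$, this completes (2).

Exchanging $w$ and $x$ in (1) gives $\beta(w,x,y,z)=\beta(x,w,y,z)$, so (3)
follows from (2). In particular $x$ fixes $\alpha(x,y,z)$, and (1) with
$w=x$ becomes $0=2\alpha(x,y,z)$. Thus $A$ is boolean. It is $B$-invariant
by (1), hence normal, and $Q/A$ is associative by the definition of $A$.
\end{proof}

We keep the notation $N,B,A$ from now on. If $B$ has two generators, then
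$\alpha=0$ by diassociativity. So in a nonassociative extra loop,
$|B|\ge8$ and $|A|\ge2$.

\section{Sylow and Hall Theorems}\label{sylow}

As in \cite{KK}, we pass to one of the groups $N$ and $Q/A$. A single
argument covers both theorems.

\begin{proof}[Proof of Theorem \ref{main}(1)]
If $Q$ is solvable, then so is $N$, and hence so is $Q/A$. Thus the
statement is true for the groups $N$ and $Q/A$. We use the fact that the
order of a homomorphic image of a finite loop divides the order of the loop.

If $2\notin\pi$, then every $\pi$-subloop has trivial image in $B$, and
$|Q|$ and $|N|$ have the same $\pi$-part. The statement for $Q$ is then the
statement for $N$.

Suppose $2\in\pi$, and let $G=Q/A$. The preimage in $Q$ of a Hall
$\pi$-subgroup $H$ of $G$ has order $|A||H|$, so it is a Hall
$\pi$-subloop. Every $\pi$-subloop maps into some such $H$, and therefore
lies in its preimage. Comparing orders, these preimages are all the Hall
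$\pi$-subloops. The indices of $H$ and $N/A$ in $G$ are coprime, so
$G=(N/A)H$, and every conjugate of $H$ is a conjugate under $N/A$. This
gives conjugacy under $N$ in $Q$, and conjugation by a nuclear element is
an automorphism. Finally, $|G|$ and $|N|$ have the same odd part, which
gives the assertion on the number of Sylow $2$-subloops.
\end{proof}

\section{The Center}\label{center}

An element of $A$ is central in $Q$ iff it is fixed by $B$. The next
theorem contains parts (2) and (3) of Theorem \ref{main}, since $A\le N$.

\begin{theorem}
Let $Q$ be an extra loop.
\begin{enumerate}
\item If $A$ is finite and nontrivial, then $A\cap Z(Q)$ is nontrivial.
\item If $Q/Z(Q)$ is nonassociative, then $|A|\ge32$ and $|B|\ge16$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $B$ acts on $A$ through a finite $2$-group, so the number of fixed
points is even.

In (2), some associator is not fixed by $B$, so some
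$b=\beta(e_1,e_2,e_3,e_4)$ is nonzero. Let $a_i$ be the associator of the
three $e_j$ with $j\ne i$. By Lemma \ref{assoc}(3),
\[
(e_j-1)a_i=\delta_{ij}\,b,\qquad (e_j-1)b=(e_j-1)^2a_j=0 .
\]
Applying each $e_j-1$ to a linear relation, we see that
$a_1,a_2,a_3,a_4,b$ are independent over $\FF$. Also, a nonempty product of
distinct $e_j$ moves $a_i$ whenever $e_i$ is one of its factors. So
$e_1,e_2,e_3,e_4$ are independent in $B$.
\end{proof}

\section{Extension}\label{ext}

We use the usual factor set construction, in which the associator is a
coboundary (see Eilenberg and MacLane \cite{EM}).

\begin{definition}
Let $C$ be a boolean group, $M$ a $C$-module, and $\psi:C\times C\to M$ a
\emph{factor set}, that is, any map which is $0$ when either argument is
the identity. Then $M\rtimes_\psi C$ is the set $M\times C$ with product
\[
(u,x)(v,y)=(u+xv+\psi(x,y),\;xy).
\]
Put $\partial\psi(x,y,z)=\psi(x,y)+\psi(xy,z)-x\psi(y,z)-\psi(x,yz)$.
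\end{definition}

\begin{lemma}\label{factor}
$M\rtimes_\psi C$ is a loop whose nucleus contains $M\times\{1\}$. The
associator of $(u,x),(v,y),(w,z)$ is $(\partial\psi(x,y,z),1)$. The loop is
extra iff $\partial\psi(x,y,z)=\partial\psi(xy,z,y)$ for all $x,y,z$.
\end{lemma}

\begin{proof}
The identity is $(0,1)$, and either factor is determined by the other
factor and the product, which may be chosen freely. The first coordinates
of the two bracketings of a triple product differ by
$\partial\psi(x,y,z)$. This is $0$ if one of $x,y,z$ is $1$. Now apply
Lemma \ref{test}.
\end{proof}

In the group algebra $\FF[C]$, the map $x\mapsto1+x$ obeys the rule of Lemma
\ref{assoc}(1), and $(1+x)^2=0$. This suggests $(1+x)(1+y)(1+z)$ as an
associator. The point is that it has an equally simple factor set.

\begin{theorem}\label{ring}
Let $C$ be any boolean group, let $M=\FF[C]$, and let
\[
\psi(x,y)=(1+x)(1+y).
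\]
Then $\partial\psi(x,y,z)=(1+x)(1+y)(1+z)$, and $L(C):=M\rtimes_\psi C$ is
an extra loop.
\end{theorem}

\begin{proof}
Add the equations
\begin{align*}
\psi(xy,z)+x\psi(y,z)&=(1+x)(1+z),\\
\psi(x,y)+\psi(x,yz)&=y(1+x)(1+z).
\end{align*}
The condition of Lemma \ref{factor} holds because
$(1+xy)(1+y)=(1+x)(1+y)$.
\end{proof}

Two examples now prove Theorem \ref{main}(4). Their modules and associators
are, in other notation, those of \cite{KK}, Examples 7.7 and 7.8. What is
new here is the explicit multiplication. Note that $(u,x)$ commutes with
$(v,1)$ iff $xv=v$.

\begin{example}
If $C$ is infinite, then $L(C)$ is nonassociative and has trivial center.
\end{example}

\begin{proof}
For independent $x,y,z$, the product $(1+x)(1+y)(1+z)$ is a sum of eight
distinct elements of $C$, so it is nonzero. Let $(u,x)$ be central. It
commutes with $(1,1)$, so $x=1$. It commutes with every $(0,y)$, so the
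finite support of $u$ is invariant under $C$. Hence $u=0$.
\end{proof}

\begin{example}
If $|C|=16$, then $L(C)$ has a subloop $Q$ of order $512$ with $Q/Z(Q)$
nonassociative.
\end{example}

\begin{proof}
Let $e_1,\dots,e_4$ be a basis of $C$, and put $t_i=1+e_i$. Then $t_i^2=0$,
and the $16$ squarefree monomials in the $t_i$ form a basis of $\FF[C]$. Let
$I$ be the ideal generated by the $t_i$. The ideal $I^3$ is spanned by the
five monomials of degree at least $3$. For $x=\prod_{i\in S}e_i$, let
$\ell(x)=\sum_{i\in S}t_i$. Then $\ell(xy)=\ell(x)+\ell(y)$ and
$1+x\equiv\ell(x)\pmod{I^2}$. Define
\[
Q=\{(u,x): u\equiv\ell(x)\ (\mathrm{mod}\ I^3)\},\qquad |Q|=32\cdot16 .
\]
For $(u,x),(v,y)\in Q$, the first coordinate of the product is
\[
u+v+(1+x)(v+1+y).
\]
The last term lies in $I\cdot I^2$. Thus the finite set $Q$ is closed under
multiplication, and is a subloop. The elements $(t_i,e_i)$ lie in $Q$. The
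associator of the first three is $(t_1t_2t_3,1)$, and it does not commute
with the fourth, because $t_1t_2t_3t_4\ne0$.
\end{proof}

\section{Semidirect Products}\label{semi}

Fix an odd prime $p$. Let $V=\FF^3$, written additively, and let
$M=\ZZ_p\oplus\FF$. A linear form $\chi$ on $V$ makes $M$ a $V$-module, with
$x$ acting by $(-1)^{\chi(x)}$ on $\ZZ_p$ and trivially on $\FF$. Call a
factor set $\psi:V\times V\to\FF$ \emph{admissible} iff $\partial\psi=\det$.
For such $\psi$, put
\[
Q(\chi,\psi)=M\rtimes_\psi V,\qquad q_\psi(x)=\psi(x,x).
\]
This is a semidirect product of $\ZZ_p$ by a loop of order $16$, as in
\cite{KK}, \S8. We shall classify these products by the pair
$(\chi,q_\psi)$. Classification by the squaring map is the standard method
for code loops \cite{GRI,OV}, and the case $\chi=0$ below amounts to the
known list of five nonassociative code loops of order $16$ (see \cite{GP}).

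\begin{lemma}\label{form}
Up to isomorphism, the nonassociative extra loops of order $16p$ are the
loops $Q(\chi,\psi)$ with $\psi$ admissible.
\end{lemma}

\begin{proof}
These loops are nonassociative and extra by Lemma \ref{factor}, since
$\det(x+y,z,y)=\det(x,y,z)$ over $\FF$.

Conversely, let $Q$ be nonassociative and extra of order $16p$. From
$|B|\ge8$ and $|A|\ge2$ we get $|B|=8$, $|N|=2p$ and $|A|=2$. As
$A\le Z(N)$, we may identify $N$ with $M$, $A$ with $\FF$, and $B$ with $V$.
The only automorphisms of $\ZZ_p$ with trivial square are $\pm1$, so the
action on $M$ is given by some $\chi$. By Lemma \ref{assoc}, $\alpha$ is a
nonzero alternating trilinear form on $V$, so $\alpha=\det$.

A Sylow $2$-subloop $P$ has order $16$, so it meets $N$ in $A$ and maps onto
$V$. Choose $s(x)\in P$ over each $x\in V$, with $s(0)=1$. Then
$s(x)s(y)=\psi(x,y)\,s(x+y)$ with $\psi(x,y)\in A$, and
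$(u,x)\mapsto u\,s(x)$ is an isomorphism from $M\rtimes_\psi V$ onto $Q$.
Finally, $\partial\psi=\alpha=\det$.
\end{proof}

\begin{lemma}\label{iso}
$Q(\chi,\psi)\cong Q(\chi',\psi')$ iff some $g\in\GL(V)$ satisfies
$\chi=\chi'\circ g$ and $q_\psi=q_{\psi'}\circ g$.
\end{lemma}

\begin{proof}
Since $\det(x,\cdot,\cdot)\ne0$ for $x\ne0$, the nucleus is exactly
$M\times\{0\}$. So an isomorphism induces some $g\in\GL(V)$. An element
$(u,x)$ centralizes the nucleus iff $\chi(x)=0$, and its square has odd
order iff $q_\psi(x)=0$. Hence $g$ is as required.

For the converse, change coordinates by $g$, which preserves $\det$. We may
then assume that $\chi=\chi'$ and $q_\psi=q_{\psi'}$. Now
$\theta=\psi+\psi'$ satisfies $\partial\theta=0$ and $\theta(x,x)=0$. So
$\FF\rtimes_\theta V$ is a boolean group, and its projection onto $V$ has a
linear section $x\mapsto(f(x),x)$. This means that
$\theta(x,y)=f(x)+f(y)+f(x+y)$, and therefore $(u,x)\mapsto(u+f(x),x)$ is
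the desired isomorphism.
\end{proof}

\begin{lemma}\label{odd}
The supports of the functions $q_\psi$, for $\psi$ admissible, are exactly
the subsets of $V\setminus\{0\}$ of odd size.
\end{lemma}

\begin{proof}
Take the cubic part of the octonion factor set of \cite{AM}:
\[
\psi_0(x,y)=y_1x_2x_3+x_1y_2x_3+x_1x_2y_3 .
\]
It is linear in $y$, so
\[
\partial\psi_0(x,y,z)=\psi_0(x+y,z)+\psi_0(x,z)+\psi_0(y,z)=\det(x,y,z).
\]
Also, $q_{\psi_0}(x)=x_1x_2x_3$. The admissible factor sets are thus the
$\psi_0+\theta$ with $\partial\theta=0$. For such $\theta$, the function
$\theta(x,x)$ is the squaring map of the group $\FF\rtimes_\theta V$. It is
a quadratic form, because its polarization is the commutator map, which is
bilinear. Every quadratic form occurs, since we may take $\theta$ bilinear.

The functions $V\to\FF$ vanishing at $0$ have as a basis the seven
nonconstant squarefree monomials. The six of degree at most $2$ span the
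quadratic forms and have supports of even size, while $x_1x_2x_3$ has
support of size $1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(5)]
By Lemmas \ref{form}--\ref{odd}, we must count the orbits of $\GL(V)$ on
pairs $(\chi,S)$, where $S$ is a subset of odd size of the Fano plane
$V\setminus\{0\}$.

For $\chi=0$ there are five orbits: $S$ is a point, a line, a triangle, the
complement of two points, or the whole plane.

The nonzero forms $\chi$ make up one orbit, so fix one, and let $W$ consist
of the four points where $\chi=1$. Any three of them form a basis whose sum
is the fourth. So the stabilizer of $\chi$ is the symmetric group of $W$.
The three points outside $W$ correspond to the three ways of splitting $W$
into two pairs, each point being the sum of either pair.

Up to this group, $T=S\cap W$ is determined by its size. The set
$U=S\setminus W$ has size of the opposite parity. If $|T|\in\{0,1,3,4\}$,
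then the stabilizer of $T$ induces all permutations of the three remaining
points. Only $|U|$ matters, and it has two possible values. If $|T|=2$, then
the stabilizer of $T$ fixes one of the three points and exchanges the other
two. This leaves two orbits with $|U|=1$ and one with $|U|=3$.

The total is $5+4\cdot2+3=16$.
\end{proof}

\section{Conclusion}

The two numbers in Theorem \ref{main} now have visible sources. The number
$512$ is $|C|\cdot|I^3|$, where $C$ is the smallest boolean group whose
augmentation ideal $I$ has $I^4\ne0$. The number $16$ counts the subsets of
odd size in the Fano plane, five with no line marked and eleven with one
line marked, up to collineation.

\begin{thebibliography}{99}

\bibitem{AM} H. Albuquerque and S. Majid, Quasialgebra structure of the
octonions, \emph{J. Algebra} \textbf{220} (1999), 188--224.

\bibitem{Asch} M. Aschbacher, \emph{Finite Group Theory}, Cambridge
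University Press, 1986.

\bibitem{Br} R. H. Bruck, \emph{A Survey of Binary Systems}, Springer, 1958.

\bibitem{CH} O. Chein, Moufang loops of small order, \emph{Mem. Amer. Math.
Soc.} \textbf{13} (1978), no.~197.

\bibitem{EM} S. Eilenberg and S. MacLane, Algebraic cohomology groups and
loops, \emph{Duke Math. J.} \textbf{14} (1947), 435--463.

\bibitem{FENA} F. Fenyves, Extra loops I, \emph{Publ. Math. Debrecen}
\textbf{15} (1968), 235--238.

\bibitem{FENB} F. Fenyves, Extra loops II, \emph{Publ. Math. Debrecen}
\textbf{16} (1969), 187--192.

\bibitem{GAG} S. M. Gagola III, Hall's theorem for Moufang loops,
\emph{J. Algebra} \textbf{323} (2010), 3252--3262.

\bibitem{GMR} E. G. Goodaire, S. May and M. Raman, \emph{The Moufang Loops
of Order Less Than 64}, Nova Science, 1999.

\bibitem{GRA} E. G. Goodaire and D. A. Robinson, A class of loops which are
isomorphic to all loop isotopes, \emph{Canad. J. Math.} \textbf{34} (1982),
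662--672.

\bibitem{GRB} E. G. Goodaire and D. A. Robinson, Some special conjugacy
closed loops, \emph{Canad. Math. Bull.} \textbf{33} (1990), 73--78.

\bibitem{GRI} R. L. Griess, Jr., Code loops, \emph{J. Algebra} \textbf{100}
(1986), 224--234.

\bibitem{GP} A. Grishkov and R. M. Pires, Code loops: automorphisms and
representations, arXiv:1412.2185.

\bibitem{GZ} A. N. Grishkov and A. V. Zavarnitsine, Sylow's theorem for
Moufang loops, \emph{J. Algebra} \textbf{321} (2009), 1813--1825.

\bibitem{KK} M. K. Kinyon and K. Kunen, The structure of extra loops,
arXiv:math/0404266.

\bibitem{KK2} M. K. Kinyon and K. Kunen, Power-associative, conjugacy closed
loops, arXiv:math/0507278.

\bibitem{KKP} M. K. Kinyon, K. Kunen and J. D. Phillips, Diassociativity in
conjugacy closed loops, arXiv:math/0209279.

\bibitem{OV} E. A. O'Brien and P. Vojt\v{e}chovsk\'y, Code loops in
dimension at most 8, arXiv:1712.06524.

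\end{thebibliography}

\end{document}
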